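\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fld}{\Bbbk}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[The Parseval--Rayleigh identity and Pfaffian anisotropy]
{Short proofs of the Parseval--Rayleigh identity and of Pfaffian anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

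\begin{document}

\begin{abstract}
Adiprasito, Katz, Oba, Papadakis and Petrotou proved a Parseval--Rayleigh
identity for Artinian quotients of Cohen--Macaulay algebras in characteristic
$p$. As their main application, they lifted Frobenius to the resolution of the
generic Pfaffian ring in characteristic $2$ and derived anisotropy and Hard
Lefschetz. We give simpler proofs of both results. The identity reduces to
$1^p=1$. The Pfaffian computation, originally a count of multigraphs resting on
Smith's theorem about Hamiltonian cycles, becomes the first-order form of
$\Pf(gMg^t)=\det(g)\Pf(M)$. Anisotropy is read off from one coefficient in a
$p$-basis.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{AKOPP}, Adiprasito, Katz, Oba, Papadakis and Petrotou equip an Artinian
graded quotient $A$ of a standard graded Cohen--Macaulay algebra of
characteristic $p$ with a volume map $\Vol\colon(\omega_A)_0\to\fld$ and a
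Frobenius trace $\Phi_A^*$. Their main theorem \cite[Theorem~3.3]{AKOPP} is the
\emph{abstract Parseval--Rayleigh identity}
\[
  \Vol(\eta)=\Vol(\Phi_A^*(\eta))^p .
\]
It accounts for identities found earlier for lattice polytopes \cite{APP},
simplicial spheres \cite{KLS} and complete intersections \cite{AOPP}. Pochekai
\cite{Po} obtained the Gorenstein case independently. The main application
\cite[Theorems~5.2 and~5.4]{AKOPP} concerns the submaximal Pfaffians of a generic
alternating matrix of odd size in characteristic $2$. It gives an explicit lift
of Frobenius to their resolution, and deduces anisotropy and Hard Lefschetz for
the generic Artinian reduction.

This note reproves both results in their full generality. From \cite{AKOPP} we
take the definitions and the formulas to be verified, but no lemma.

The proofs of the identity in \cite{AKOPP,Po} resolve both $A$ and the residue
field, and compare two composites of chain maps up to homotopy. We instead view
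$\omega_A$ as the dual of $A$. The volume is then evaluation at $1$, the trace is
the transpose of Frobenius, and the identity says $1^p=1$, see
Theorem~\ref{t:pr}. This description of the trace is standard. In
\cite[Section~3.1]{AKOPP} it is matched with the definition by resolutions
through two spectral sequences, and the identity is then proved separately. Here
one composition of maps does both jobs, and also produces the
Frobenius-equivariant normalization of the volume. Since the original proof of
the identity is short, the gain at this point is modest.

The gain is larger for Pfaffians. The lift of Frobenius is verified in
\cite{AKOPP} by expanding both sides into weighted multigraphs, classifying
their components, and cancelling terms by Smith's theorem on Hamiltonian cycles
in cubic graphs. We know of no other proof. In Theorem~\ref{t:chain} we observe
that one side is the derivative of the vector of Pfaffians along an
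infinitesimal change of basis, and that the other side is that vector times the
trace of the change of basis. This takes a few lines of matrix algebra.

To obtain anisotropy, \cite{AKOPP} differentiates the volume, following
\cite{PP,KLS,AOPP}. The simplest earlier argument known to us is due to Hibi and
Miyashita \cite[Lemma~3.3]{HM}. In characteristic $2$, they multiply an ideal
membership by the product of the parameters, differentiate, and apply a
Frobenius splitting. Combined with the $F$-purity of Pfaffian rings
\cite[Theorem~6.23]{DMN}, their Theorem~B already yields the Lefschetz statement
for Pfaffians. Our Proposition~\ref{p:anisotropy} begins with the same
multiplication, but then compares a single coefficient in place of
differentiating and splitting. It proves the criterion
\cite[Proposition~4.3]{AKOPP} for every $p$, and we do not need to quote
$F$-purity. The use of $I^{[p]}:I$ goes back to Fedder \cite{Fedder}, and testing
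membership in a Frobenius power by coefficients is a familiar device, see
\cite{BMS}.

\section{The Volume Map}\label{s:volume}

Let $R$ be a standard graded Cohen--Macaulay $\fld$-algebra of dimension $d$ with
homogeneous maximal ideal $\m$. Let $A\neq0$ be an Artinian graded quotient, with
a graded free resolution $F_\bullet\to A$ over $R$. Write $M^\vee$ for the graded
$\fld$-dual of a module $M$, and set
\[
  \omega_R=H^d_{\m}(R)^\vee,\qquad
  \omega_A=\Ext^d_R(A,\omega_R)=H^d(\Hom_R(F_\bullet,\omega_R)).
\]
The surjection $A\to\fld$ induces a map $\omega_\fld\to(\omega_A)_0$. The
\emph{volume map} is its inverse, followed by an identification
$\omega_\fld\cong\fld$ \cite[Definition~2.1]{AKOPP}. That the inverse exists will
be clear from the following explicit form of local duality.

Let $C^\bullet$ be the \v{C}ech complex on a homogeneous system of parameters
$y_1,\dots,y_d$. As $R$ is Cohen--Macaulay, its only cohomology is
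$H^d_{\m}(R)$. Dualizing gives an exact sequence
\begin{equation}\label{e:cech}
  0\to\omega_R\to(C^d)^\vee\to\dots\to(C^1)^\vee\to R^\vee\to0 ,
\end{equation}
which we regard as a resolution $E_\bullet\to R^\vee$ with $E_d=\omega_R$. A
functional $\eta\in A^\vee$ is the same thing as an $R$-linear map
$\hat\eta\colon A\to R^\vee$, by the rule $\hat\eta(a)(r)=\eta(ra)$. Lift
$\hat\eta$ to a chain map $\alpha\colon F_\bullet\to E_\bullet$. Its top
component $\alpha_d\colon F_d\to\omega_R$ is a cocycle.

\begin{lemma}\label{l:duality}
The assignment $\eta\mapsto[\alpha_d]$ is a graded isomorphism
$A^\vee\to\omega_A$, natural in $A$. If we use it to identify $\omega_A$ with
$A^\vee$ and $\omega_\fld$ with $\fld^\vee=\fld$, then $\Vol(\eta)=\eta(1)$.
\end{lemma}

\begin{proof}
Up to a sign depending only on $d$, the assignment is the iterated connecting
map $\Hom_R(A,R^\vee)\to\Ext^d_R(A,\omega_R)$ of \eqref{e:cech}. It is bijective
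because $\Ext^\bullet_R(A,(C^j)^\vee)=0$ for $j\geq1$: on each summand of $C^j$
some $y_i$ acts invertibly, while $y_i$ acts nilpotently on $A$. By naturality,
$\omega_\fld\to(\omega_A)_0$ is the transpose of $A_0\to\fld$, and its inverse is
evaluation at $1$.
\end{proof}

\section{The general Parseval--Rayleigh Identity}

\subsection{Frobenius and its transpose}

Now let $\fld$ have characteristic $p$. The Frobenius trace takes $p$-th roots of
scalars, so in \cite{AKOPP} it is defined by first extending scalars to
$\overline\fld$. The constructions of Section~\ref{s:volume} commute with this
extension, and we may assume here that $\fld$ is perfect.

The $p$-th power map $\varphi$ acts on $A$, $R$, $C^\bullet$ and $H^d_{\m}(R)$. It
is \emph{$p$-linear}, that is, additive with $\varphi(rx)=r^p\varphi(x)$. On the
dual of each of these modules we have the transpose
\[
  \varphi^\vee(f)(x)=f(\varphi(x))^{1/p},
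\]
which is additive with $\varphi^\vee(r^pf)=r\varphi^\vee(f)$. The transposes
commute with the maps in \eqref{e:cech}. The one on $\omega_R$ is the Frobenius
trace $\Phi_R^*$.

\begin{definition}[{\cite[Definition~3.2]{AKOPP}}]\label{d:trace}
Choose a $p$-linear chain map $\Phi_\bullet\colon F_\bullet\to F_\bullet$ lifting
$\varphi\colon A\to A$. The \emph{Frobenius trace} on $\omega_A$ sends the class
of a cocycle $\psi\colon F_d\to\omega_R$ to
$\Phi_A^*[\psi]=[\Phi_R^*\circ\psi\circ\Phi_d]$.
\end{definition}

\begin{theorem}[Abstract Parseval--Rayleigh Identity]\label{t:pr}
On $\omega_A=A^\vee$ we have $\Phi_A^*=\varphi^\vee$. In particular,
$\Vol(\eta)=\Vol(\Phi_A^*(\eta))^p$ for all $\eta\in(\omega_A)_0$.
\end{theorem}

\begin{proof}
Let $\alpha$ lift $\hat\eta$. Then $\varphi^\vee\circ\alpha\circ\Phi_\bullet$ is
an $R$-linear chain map $F_\bullet\to E_\bullet$, whose top component represents
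$\Phi_A^*(\eta)$ by definition. It lifts
$\varphi^\vee\circ\hat\eta\circ\varphi$, which sends $a$ to the functional
$r\mapsto\eta(r^pa^p)^{1/p}$ and so equals $\widehat{\varphi^\vee(\eta)}$. Hence
$\Phi_A^*(\eta)=\varphi^\vee(\eta)$, and
\[
  \Vol(\Phi_A^*(\eta))^p=\eta(1^p)=\eta(1)=\Vol(\eta).\qedhere
\]
\end{proof}

\begin{remark}
In \cite{AKOPP} the volume may be normalized by any Frobenius-equivariant
identification $\omega_\fld\cong\fld$. The case $A=\fld$ of the theorem shows
that ours is one. Any other is a multiple of ours by a scalar $\lambda$ with
$\lambda^p=\lambda$, so the identity holds for it as well.
\end{remark}

\subsection{Parseval cores}\label{ss:cores}

We recall how \cite{AKOPP} makes the identity explicit. Let $R$ be a polynomial
ring in $n$ variables over a field of characteristic $p$, and let $R/I$ be a
graded Gorenstein quotient of dimension $d$. Its minimal free resolution
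$F_\bullet$ ends in $F_{n-d}=R(-c)$. Raising the entries of the differentials to
the $p$-th power gives a complex $\varphi^*F_\bullet$. The matrices of a
homogeneous chain map $\Phi^\flat_\bullet\colon\varphi^*F_\bullet\to F_\bullet$
with $\Phi_0^\flat=\mathrm{Id}$ define a $p$-linear lift of Frobenius. The last
matrix is a single form $H_0$, called a \emph{Parseval core}.

Let $\ell_1,\dots,\ell_d$ be a linear system of parameters for $R/I$. The
quotient $\cA=R/(I,\ell_1,\dots,\ell_d)$ is resolved by the tensor product of
$F_\bullet$ with the complexes $R\xrightarrow{\ell_j}R$, so its socle degree is
$s=c+d-n$. On the $j$-th of these complexes, $\ell_j^{p-1}$ lifts Frobenius.
Thus, if classes in $(\omega_\cA)_0$ are represented by elements of $\omega_R$,
Theorem~\ref{t:pr} reads
\begin{equation}\label{e:explicit}
  \Vol(\eta)=\Vol\bigl(\Phi_R^*(H_0\,\ell_1^{p-1}\cdots\ell_d^{p-1}\eta)\bigr)^p .
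\end{equation}

Write $I^{[p]}$ for the ideal generated by the $p$-th powers of the elements of
$I$. Since $F_\bullet$ is self-dual, the entries of its last differential
generate $I$. The last square of $\Phi^\flat_\bullet$ therefore shows
\begin{equation}\label{e:core}
  H_0I\subseteq I^{[p]},\qquad \deg H_0=(p-1)c=(p-1)(n-d+s).
\end{equation}
These are the only properties of a core that the next section uses.

\section{Anisotropy and the Lefschetz property}\label{s:anisotropy}

Let $R'=\bbF_p[x_1,\dots,x_n]$, and let $R'/I'$ be a graded Gorenstein quotient
of dimension $d$. Adjoin indeterminates $\theta_{i,j}$ and $\theta_j$, for
$1\le i\le d$ and $1\le j\le n$, and put
\[
  \fld=\bbF_p(\theta),\qquad R=R'\otimes\fld,\qquad I=I'R,\qquad
  \ell_i=\sum_j\theta_{i,j}x_j,\qquad \ell=\sum_j\theta_jx_j .
\]
Being generic, $\ell_1,\dots,\ell_d$ form a system of parameters for $R/I$. Set
$Q=I+(\ell_1,\dots,\ell_d)$. The \emph{generic Artinian reduction} $\cA=R/Q$ is
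Gorenstein. If $s$ is its socle degree, the pairings
$\cA_i\times\cA_{s-i}\to\cA_s$ are perfect.

We compare exponent vectors componentwise, and write $|\mathbf a|$ for the sum of
the entries of $\mathbf a$ and $\one$ for $(1,\dots,1)$.

\begin{definition}[{\cite[Definition~4.1]{AKOPP}}]
A form $H_0\in R'$ is \emph{$p$-conducting} if the following holds. For each
$\mathbf a\in\Z_{\ge0}^n$ with $|\mathbf a|\ge(p-1)s$, some exponent $\mathbf m$
of $H_0$ satisfies $\mathbf m\le\mathbf a+(p-1)\one$ and is congruent modulo $p$
to no other exponent of $H_0$.
\end{definition}

\begin{remark}\label{r:small}
A form with an exponent $\mathbf m\le(p-1)\one$ is $p$-conducting. Indeed, an
exponent $\mathbf m'$ congruent to $\mathbf m$ satisfies
$\mathbf m'\ge\mathbf m$ and $|\mathbf m'|=|\mathbf m|$, so
$\mathbf m'=\mathbf m$.
\end{remark}

The ring $R$ is free over its subring of $p$-th powers. A basis consists of the
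monomials $\mu$ in $\theta$ and $x$ together whose exponents are all less than
$p$. So every $f\in R$ is uniquely a sum $\sum_\mu\mu f_\mu^p$. The map
$f\mapsto f_\mu$ is additive, and $(fw^p)_\mu=f_\mu w$. Consequently,
\begin{equation}\label{e:coefficient}
  fw^p\in Q^{[p]}\quad\Longrightarrow\quad f_\mu w\in Q\ \text{ for all }\mu .
\end{equation}

\begin{prop}\label{p:anisotropy}
Suppose that $H_0\in R'$ satisfies \eqref{e:core} and is $p$-conducting. If
$w\in\cA_i$ is nonzero and $r\geq0$ satisfies $pi+r\le s$, then $\ell^rw^p\ne0$.
For $p=2$, it follows that $\ell^{s-2i}\colon\cA_i\to\cA_{s-i}$ is bijective
whenever $2i\le s$.
\end{prop}

\begin{proof}
Let $w\in R_i$ satisfy $\ell^rw^p\in Q$. We show that $w\in Q$, assuming first
that $r<p$. Put $G=(\ell_1\cdots\ell_d)^{p-1}\ell^r$. Since
$H_0(\ell_1\cdots\ell_d)^{p-1}$ multiplies $Q$ into $Q^{[p]}$, we have
$H_0Gw^p\in Q^{[p]}$. By \eqref{e:coefficient} and duality in $\cA$, it suffices
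to show that every monomial $x^{\mathbf t}$ of degree $s-i$ is divisible by some
$(H_0G)_\mu$.

As $p(s-i)\ge(p-1)s$, the conducting property for $\mathbf a=p\mathbf t$ gives an
exponent $\mathbf m$ of $H_0$. By \eqref{e:core}, the nonnegative vector
$p\mathbf t+(p-1)\one-\mathbf m$ has total degree $(p-1)d+s-pi\ge\deg G$. Choose
$\mathbf b\ge0$ below this vector with $|\mathbf b|=\deg G$. Writing
$\mathbf m+\mathbf b=p\mathbf u+\mathbf e$ with $0\le\mathbf e\le(p-1)\one$, we
get $\mathbf u\le\mathbf t$.

Each linear form occurs in $G$ to a power less than $p$. So no multinomial
coefficient in its expansion vanishes, and $x^{\mathbf b}$ occurs in some term
$\lambda\theta^\nu x^{\mathbf b}$ of $G$, with $\lambda\in\bbF_p^*$. The terms of
$G$ involve distinct monomials in $\theta$, all with exponents less than $p$.
Take $\mu=\theta^\nu x^{\mathbf e}$. Then $\nu$ singles out one term of $G$, and
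$\mathbf e$ singles out the term $x^{\mathbf m}$ of $H_0$. Hence $(H_0G)_\mu$ is a
nonzero scalar multiple of $x^{\mathbf u}$, which divides $x^{\mathbf t}$.

For $r\ge p$ we use induction on $r$, as in \cite{AOPP,AKOPP}. Write $r=pq+r'$
with $0\le r'<p$. The first case, applied to $\ell^{r'}(\ell^qw)^p\in Q$, gives
$\ell^qw\in Q$. Then $\ell^qw^p\in Q$ with $q<r$, so $w\in Q$.

Finally, $\ell^{s-2i}w^2\ne0$ implies $\ell^{s-2i}w\ne0$, and
$\dim\cA_i=\dim\cA_{s-i}$.
\end{proof}

For example, the Stanley--Reisner ring of a simplicial sphere has $s=d$, and
$H_0=(x_1\cdots x_n)^{p-1}$ satisfies the hypotheses. This recovers anisotropy
and Hard Lefschetz for spheres in characteristic~$2$ \cite{PP}.

\section{Anisotropy for Pfaffian rings}

Let $m\ge3$ be odd and $R'=\bbF_2[z_{ij}:1\le i<j\le m]$. Let $Z=(z_{ij})$ be the
generic alternating matrix, so $z_{ji}=z_{ij}$ and $z_{ii}=0$. Let $P=P(Z)$ be the
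column vector whose entry $P_i$ is the Pfaffian of $Z$ with row and column $i$
removed, and let $I'=(P_1,\dots,P_m)$. By Buchsbaum and Eisenbud \cite{BE}, see
also \cite[Section~3.4]{BH}, the ring $R'/I'$ is Gorenstein of codimension $3$,
with minimal free resolution
\[
  F_\bullet:\quad 0\to R'(-m)\xrightarrow{\ P\ }R'(-\tfrac{m+1}2)^m
  \xrightarrow{\ Z\ }R'(-\tfrac{m-1}2)^m\xrightarrow{\ P^t\ }R' .
\]
With the appropriate signs, the same holds over any field. In particular, $ZP=0$
and $s=m-3$.

We need one more classical fact. For every $m\times m$ matrix $g$ over a
commutative $R'$-algebra,
\begin{equation}\label{e:covariance}
  g^t\,P(gZg^t)=\det(g)\,P(Z).
\end{equation}
To see this, note that $y^tP(Z)$ is the Pfaffian of
$\left(\begin{smallmatrix}0&y^t\\ y&Z\end{smallmatrix}\right)$ for any vector $y$,
and apply the rule $\Pf(hMh^t)=\det(h)\Pf(M)$ with $h=\diag(1,g)$.

\subsection{Lifting Frobenius to the resolution}

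Let $D_k$ be the derivation of $R'$ with $D_k(z_{uv})=z_{uk}z_{kv}$ for $u\ne v$.

\begin{theorem}[{\cite[Theorem~5.2]{AKOPP}}]\label{t:chain}
The matrices
\[
  \Phi_0^\flat=1,\qquad \Phi_1^\flat=\diag(P_1,\dots,P_m),\qquad
  (\Phi_2^\flat)_{ij}=D_j(P_i),\qquad
  \Phi_3^\flat=H_0=\sum_{i<j}z_{ij}P_iP_j
\]
form a chain map $\varphi^*F_\bullet\to F_\bullet$.
\end{theorem}

\begin{proof}
The square involving $\Phi_0^\flat$ and $\Phi_1^\flat$ clearly commutes. The
other two squares assert that
\[
  \sum_jz_{ij}D_k(P_j)=P_iz_{ik}^2
  \qquad\text{and}\qquad
  \sum_jP_j^2D_j(P_i)=H_0P_i .
\]
For the first, apply $D_k$ to row $i$ of $ZP=0$, as in \cite{AKOPP}, and then use
row $k$:
\[
  \sum_jz_{ij}D_k(P_j)=z_{ik}\sum_{j\ne i}z_{kj}P_j=z_{ik}^2P_i .
\]

The second says that $D(P)=H_0P$ for the derivation $D=\sum_jP_j^2D_j$. With
$\Delta=\diag(P_1^2,\dots,P_m^2)$, we have $D(Z)=Z\Delta Z$. Off the diagonal this
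is the definition of $D$, and on the diagonal it holds because
$\sum_jz_{uj}^2P_j^2=(ZP)_u^2=0$. Let $N$ be the strictly upper triangular part
of $PP^t$, so that $\Delta=PP^t+N+N^t$, and put $X=ZN$. Since $ZP=0$,
\[
  D(Z)=XZ+ZX^t,\qquad X^tP=0,\qquad \tr X=\sum_{i<j}z_{ij}P_iP_j=H_0 .
\]
Over $R'[\epsilon]/(\epsilon^2)$, the matrix $g=1+\epsilon X$ therefore satisfies
$gZg^t=Z+\epsilon D(Z)$, and \eqref{e:covariance} becomes
\[
  (1+\epsilon X^t)\bigl(P+\epsilon D(P)\bigr)=(1+\epsilon H_0)P .
\]
Comparing coefficients of $\epsilon$ gives $D(P)=H_0P$.
\end{proof}

Thus $H_0$ is a Parseval core, and \eqref{e:explicit} with $p=2$ is the
Parseval--Rayleigh identity for Pfaffians \cite[Corollary~5.3]{AKOPP}.

\subsection{Anisotropy and Hard Lefschetz}

Let $\cA$ be the generic Artinian reduction of $R'/I'$, and let $\ell$ be as in
Section~\ref{s:anisotropy}.

\begin{theorem}[{\cite[Theorem~5.4]{AKOPP}}]\label{t:pfaffian}
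The core $H_0$ is $2$-conducting. Consequently, $\ell^rw^2\ne0$ for all nonzero
$w\in\cA_i$ and all $r\ge0$ with $2i+r\le m-3$, and $\cA$ has the Hard Lefschetz
property.
\end{theorem}

\begin{proof}
As in \cite{AKOPP}, we consider the monomial
$z_{12}z_{23}\cdots z_{m-1,m}z_{1m}$ of a Hamiltonian cycle. Recall that $P_i$ is
the sum of the perfect matchings of $\{1,\dots,m\}\setminus\{i\}$. The monomial
can occur in $z_{ij}P_iP_j$ only if $ij$ is an edge of the cycle. It then occurs
exactly once: the cycle has a unique perfect matching omitting $i$ and a unique
one omitting $j$, and these partition the edges other than $ij$. Its coefficient
in $H_0$ is therefore $m$, which is odd. As the monomial is squarefree,
Remark~\ref{r:small} and Proposition~\ref{p:anisotropy} apply.
\end{proof}

\begin{remark}
The usual specialization argument carries the conclusions about $\cA$ over to
$\mathbb Q(\theta)$. Form $\cA$, with signs, over the discrete valuation ring
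$\Z[\theta]_{(2)}$. The resolution shows that its two fibers have the same
Hilbert function, so its graded pieces are free. A nonzero element $w$ of degree
$i$ in the generic fiber can be scaled to have nonzero reduction modulo $2$. For
$2i+r\le m-3$, the element $\ell^rw^2$ then has nonzero reduction, and so is
nonzero in the generic fiber.
\end{remark}

\end{document}
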